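\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}_{\theta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Vb}{\overline{V}}

\begin{document}
\title{A Short Construction of the Cross-Shaped Quenching Profile for a MEMS Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liao and Nguyen that the problem
\[
u_t=\Delta u-\frac1{u^2}\quad\text{in }\cB\times(0,T),\qquad u|_{\partial\cB}=1,
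\]
posed on the unit disc, has a solution whose only quenching point is the origin and for which
\[
u(x,T)\sim\big(x_1^2x_2^2+\theta(x_1^6+x_2^6)\big)^{\frac13}\quad\text{as }|x|\to0.
\]
We recover the inner, intermediate and outer expansions, two of them with smaller errors, after a necessary correction to one constant in the inner expansion. Near this profile, the equation for $u^3$ is a small perturbation of the heat equation. One contraction in one weighted supremum norm therefore yields the solution on the whole disc.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The MEMS Model}
Let $\cB$ be the open unit disc in $\mathbb R^2$. The problem
\begin{equation}\label{mems}
\begin{cases}
u_t=\Delta u-u^{-2}&\text{in }\cB\times(0,T),\\
u=1&\text{on }\partial\cB\times(0,T),\\
u(\cdot,0)=u_0,\quad 0<u_0\le1,
\end{cases}
\end{equation}
describes the gap between an elastic membrane and a plate that attracts it electrostatically; see \cite{EGG}. By a solution we mean a positive function in $C(\overline\cB\times[0,T))\cap C^{2,1}(\cB\times(0,T))$. By the maximum principle, it is determined by $u_0$ and does not exceed $1$. It \emph{quenches} at time $T$ if $\liminf_{t\to T}\min_{\overline\cB}u(\cdot,t)=0$.

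Quenching with the radial final profile $c\,(|x|^2/|\log|x||)^{1/3}$ was studied by Filippas and Guo \cite{FG}, by Merle and Zaag \cite{MZ97} and, for a nonlocal model, by Duong and Zaag \cite{DZ}. A cross-shaped profile was found by Merle and Zaag \cite{MZ} for blowup in the semilinear heat equation. Liao and Nguyen \cite{LN} then obtained its counterpart for \eqref{mems}. The purpose of this paper is to prove their theorem by a simpler method.

\subsection{Main Theorem}
Throughout the paper, $0<\theta<\theta^*:=63$ and
\[
F(x)=x_1^2x_2^2+\theta(x_1^6+x_2^6).
\]
We first state the result in short form.

\begin{theorem}[Short form of the main theorem]\label{thm:short}
For some smooth $u_0$ with $0<u_0\le1$, the solution of \eqref{mems} quenches at a finite time $T$, at the origin and nowhere else, and
\[
u(0,t)\sim\min_{\overline\cB}u(\cdot,t)\sim\big(3(T-t)\big)^{\frac13}\quad\text{as }t\to T,
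\qquad u(x,T)\sim F(x)^{\frac13}\quad\text{as }x\to0.
\]
\end{theorem}

The full statement uses the variables
\begin{equation}\label{var}
\tau=T-t=e^{-s},\qquad y=\tau^{-\frac12}x,\qquad z=\tau^{-\frac14}x,\qquad w(y,s)=\tau^{-\frac13}u(x,t).
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_a(x)=\chi(|x|/a)$. For $K\ge1$, the profile of \cite{LN} is
\begin{equation}\label{P}
\cP=\Psi_\theta\,\chi_{1/4}(x)+\cC\,\chi_K(z)+e^{\frac s3}\big(1-\chi_{1/4}(x)\big),
\qquad
\Psi_\theta=\big(3+e^{-s}y_1^2y_2^2+\theta e^{-2s}(y_1^6+y_2^6)\big)^{\frac13}.
\end{equation}
To define the correction $\cC$, let $\hbar=3^{1/3}$ and $H_{ij}(y)=h_i(y_1)h_j(y_2)$, where
\[
h_0=1,\qquad h_2=\xi^2-2,\qquad h_4=\xi^4-12\xi^2+12,\qquad h_6=\xi^6-30\xi^4+180\xi^2-120.
\]
Then
\begin{equation}\label{C}
\cC(y,s)=\frac\hbar9e^{-s}\big(H_{22}-y_1^2y_2^2\big)+e^{-2s}\Big(\frac{\hbar\delta}9J+bM\Big),
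\qquad \delta=\theta,\quad b=\frac{\hbar}{81}=\frac1{27\hbar^2},
\end{equation}
with the polynomials
\begin{align*}
J&=H_{60}+H_{06}-y_1^6-y_2^6,\\
M&=\tfrac{64}3+32(H_{20}+H_{02})+64H_{22}+8(H_{40}+H_{04})-8s(H_{24}+H_{42})-\big(H_{44}-y_1^4y_2^4\big),
\end{align*}
which have degrees $4$ and $6$ in $y$.

\begin{theorem}[Full form of the main theorem]\label{thm:main}
Let $0<\theta<\theta^*$, $K\ge1$ and $0<\epsilon\le\frac12$. For every sufficiently small $T>0$ there is $u_0\in C^\infty(\overline\cB)$, with $0<u_0\le1$, such that the solution of \eqref{mems} quenches at time $T$, only at the origin, and has the following properties.

\smallskip\noindent
(i) (Inner expansion) As $s\to\infty$, uniformly for $y$ in compact sets,
\begin{equation}\label{inner}
w=\Psi_\theta+\cC+O\big(e^{-\frac{34}{12}s}\big).
\end{equation}
(ii) (Intermediate expansion)
\begin{align}
|w-\cP|&\le Ce^{-\frac{32}{12}s}|y|^9&&\text{for }K\le|y|\le e^{\frac s4},\label{int1}\\
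|w-\cP|&\le Ce^{-\frac5{12}s}|z|^3&&\text{for }e^{\frac s4}\le|y|\le e^{\frac s2}.\label{int2}
\end{align}
(iii) (Outer expansion)
\begin{equation}\label{outer}
|w-\cP|\le\epsilon\,\cP\qquad\text{for }e^{\frac{69}{196}s}\le|y|\le e^{\frac s2}.
\end{equation}
(iv) (Final profile) Extend $u$ by $1$ outside $\cB$. As $t\to T$, $u(\cdot,t)$ converges uniformly on $\mathbb R^2$ to a continuous function $u^*$, and
\begin{equation}\label{final}
u^*(x)=F(x)^{\frac13}\big(1+O(|x|^{\frac53})\big)\qquad\text{as }x\to0.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with the statement in \cite{LN}]
Each item implies the corresponding item of \cite[Theorem 1.2]{LN}. There, the error in \eqref{inner} is $O(e^{-32s/12})$, and \eqref{final} has no rate. The bound in \eqref{int2} is $Ce^{-(5/12+\gamma/8)s}|y|^{\gamma/2}=Ce^{-5s/12}|z|^{\gamma/2}$ with $\gamma=8.01$, for $e^{s/4}\le|y|\le e^{69s/196}$. In \eqref{outer} the relative error is asserted to be $\ll1$.

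Two details of the printed statements have to be corrected. First, \cite{LN} gives \eqref{C} with $b=1/(27\hbar)$ and does not specify $\delta$. We show in Appendix \ref{app} that no solution satisfies the inner expansion unless $b$ and $\delta$ have the values in \eqref{C}. Second, the equality $u(0,t)=\min u(\cdot,t)$ in \cite[Theorem 1.1]{LN} must be read asymptotically. Indeed, \eqref{inner} gives $w=\hbar+\frac\hbar9e^{-s}H_{22}+o(e^{-s})$, and $H_{22}$ is not minimal at $0$.
\end{remark}

\begin{remark}[Comparison with earlier proofs]
The only earlier proof that we know is that of \cite{LN}. It runs a bootstrap argument with ten constants over several regions. It combines a spectral decomposition, three families of weighted energy estimates with derivatives, an outer barrier, rescaled Schauder and Krylov--Safonov estimates, and Brouwer's theorem. The related construction in \cite{MZ} uses spectral analysis and a Liouville theorem. Here all of these steps are replaced by one estimate for the linear heat equation, Proposition \ref{prop:lin}, and the contraction principle. We use no result of \cite{LN} or \cite{MZ}.
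\end{remark}

\begin{remark}[Origin of the ingredients]
The profile and its Hermite expansion are due to \cite{MZ,LN}. The bound $|\nabla Q|/Q\lesssim\tau^{-1/3}$ used below appears, in self-similar variables, in \cite[Section 2]{MZ}. Passing to an unknown that is affine in time along the ODE is a classical device; see \cite{FKW} for its use in formal blowup asymptotics. An ODE solution with an $x$-dependent singular time is refined in the original variables in \cite{CHM}, for a Schr\"odinger equation. Subtracting a Taylor polynomial from a potential goes back to Bers \cite{Bers}, and to \cite{AV,Han} for parabolic equations. Proposition \ref{prop:lin} adapts that argument to sources that are unbounded at the final time, and it plays the role of the Lyapunov--Perron formula. In blowup constructions, polynomially weighted supremum norms were used in \cite{BK}, and vanishing conditions at the origin replace a topological argument in \cite{HNW}.
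\end{remark}

\subsection{Strategy of the proof}
There are three steps.

\medskip\noindent
\textit{-- Change of unknown:} Write $\Box=\partial_t-\Delta$. A positive function $u$ solves $\Box u=-u^{-2}$ if and only if $V=u^3$ solves
\begin{equation}\label{eqV}
\Box V+3+N[V]=0,\qquad N[V]=\frac23\frac{|\nabla V|^2}{V}.
\end{equation}
We look for $V$ close to
\[
Q=3\tau+F(x).
\]
The linearization of \eqref{mems} at $Q^{1/3}$ has the potential $2/Q$, of the critical size $\tau^{-1}$. In contrast, $|\nabla Q|/Q\lesssim\tau^{-1/3}$, so the linearization of \eqref{eqV} at $Q$ has a drift $O(\tau^{-1/3})$ and a potential $O(\tau^{-2/3})$. On a short time interval, both are small perturbations of $\Box$.

\medskip\noindent
\textit{-- Approximate solution:} Let $\varrho=(|x|^2+\tau)^{1/2}$ be the parabolic distance to the quenching point. Since $Q\gtrsim\varrho^6$, a remainder $O(\varrho^m)$ with $m>6$ is negligible compared with $Q$, even on the coordinate axes. An explicit correction of $Q$ solves \eqref{eqV} accurately enough to allow $m=23/3$.

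\medskip\noindent
\textit{-- Contraction:} We invert $\Box$ by Duhamel's formula and subtract a caloric polynomial, so that the result is $O(\varrho^m)$. The remainder is then found by contraction, and the subtracted polynomial determines the initial data.

\medskip
Section \ref{sec:profile} constructs the approximate solution. Section \ref{sec:fix} proves both theorems assuming the linear estimate, which is established in Section \ref{sec:lin}.

\medskip\noindent
\textbf{Notations:} Apart from $u$ and $w$, functions of space and time are written in the variables $(x,\tau)$. Thus $\Box=-\partial_\tau-\Delta$, and the initial time is $\tau=T$. A function $v$ is \emph{caloric} if $\Box v=0$. The monomial $x^\beta\tau^l$ has \emph{weight} $|\beta|+2l$, and a polynomial whose monomials all have weight $j$ is $O(\varrho^j)$. The constants denoted by $C$, $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\theta,K,\epsilon,\chi$, but never on $T$.

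We use three textbook facts about the heat equation.
\begin{itemize}
\item[(H1)] The Dirichlet heat kernel $G$ of $\cB$ satisfies, for some $c>0$ and all $0<t\le1$,
\[
|G(x,x',t)|+t^{\frac12}|\nabla_xG(x,x',t)|\lesssim t^{-1}e^{-c|x-x'|^2/t};
\]
see \cite[Chapter IV, \S16]{LSU}.
\item[(H2)] If $v$ is caloric and $|v|\le1$ in $\{|x|<1,\ 0\le\tau<1\}$, then each derivative of $v$ is bounded on $\{\tau\ge0,\ \varrho^2\le\frac12\}$ by a constant that depends only on its order; see \cite[\S2.3.3]{Evans}.
\item[(H3)] If $v$ and the distribution $\Box v$ are locally bounded, then $v$ and $\nabla v$ are locally H\"older continuous. If moreover $\Box v$ is locally H\"older continuous, then $v\in C^{2,1}$; see \cite[Chapters III and IV]{LSU}.
\end{itemize}

\section{Construction of the Approximate Quenching Profile}\label{sec:profile}

In this section $|x|\le1$ and $0<\tau\le1$, and nothing depends on $T$. Put $L=1+|\log Q|$. Since $|x|^6\lesssim F\lesssim|x|^4$, we have
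\begin{equation}\label{Qb}
\tau\le Q,\qquad\varrho^6\lesssim Q\lesssim\varrho^2,\qquad L\lesssim\varrho^{-\frac13}.
\end{equation}

\subsection{The profile near the origin}
The heat polynomials $P_{ij}=\tau^{(i+j)/2}H_{ij}(x/\sqrt\tau)$ are caloric and have weight $i+j$. Moreover, $P_{ij}-x_1^ix_2^j$ is divisible by $\tau$. Set
\begin{align*}
A&=P_{22},&D&=16P_{22}+2(P_{40}+P_{04})+12\tau(P_{20}+P_{02})+\tfrac{32}3\tau^2,\\
B&=P_{24}+P_{42},&R&=16P_{22}+2(P_{40}+P_{04})+24\tau(P_{20}+P_{02})+32\tau^2.
\end{align*}
Here $B$ has weight $6$, while $A$, $D$ and $R$ have weight $4$. They satisfy
\begin{equation}\label{alg}
\Box(\tau D)=-R,\qquad|\nabla A|^2=4(B+\tau R).
\end{equation}
The first identity follows from $\Box(\tau^lP_{ij})=-l\tau^{l-1}P_{ij}$. For the second, expand $|\nabla A|^2=4\tau^3\big(y_1^2h_2(y_2)^2+y_2^2h_2(y_1)^2\big)$ using
\begin{equation}\label{herm}
\xi^2=h_2+2,\qquad h_2^2=h_4+8h_2+8.
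\end{equation}
Our local approximate solution of \eqref{eqV} is
\begin{equation}\label{W}
W=3\tau+A+\theta(P_{60}+P_{06})+\frac89\Big[\Big(1+\log\frac Q3\Big)B+\tau D\Big].
\end{equation}
The sum $A+\theta(P_{60}+P_{06})$ is the caloric polynomial equal to $F$ at $\tau=0$. The bracket is chosen to cancel the leading part of $N[W]$.

\begin{lemma}\label{lem:W}
With constants depending only on $\theta$,
\[
|W-Q|\lesssim\varrho^2LQ,\qquad|\nabla W|\lesssim Q^{\frac23}.
\]
At every point where $W\ge Q/2$, we also have $|\Box W+3+N[W]|\lesssim\varrho^8L/Q$.
\end{lemma}

\begin{proof}
Each of $|x_1x_2|$, $|x|^3$ and $\tau$ is $O(Q^{1/2})$, and $B=x_1^2x_2^2|x|^2+O(\tau\varrho^4)$. Hence
\begin{equation}\label{AB}
|\nabla F|+|\nabla A|\lesssim\varrho\,Q^{\frac12},\qquad|B|\lesssim\varrho^2Q.
\end{equation}
Since $W-Q=\frac89(1+\log\frac Q3)B+O(\tau\varrho^2)$, the first bound follows. Differentiating \eqref{W} and using $|B\nabla F|/Q\lesssim\varrho^5$, we get
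\begin{equation}\label{gradW}
\nabla W=\nabla A+O(\varrho^5L).
\end{equation}
Thus $|\nabla W|\lesssim\varrho Q^{1/2}+\varrho^4\lesssim Q^{2/3}$ by \eqref{Qb}.

For the last bound, \eqref{AB} gives
\[
\Box\log Q=-\frac{3+\Delta F}Q+\frac{|\nabla F|^2}{Q^2}=\frac{-3+O(\varrho^2)}Q.
\]
We also have $\nabla B\cdot\nabla F=O(\varrho^8)$ and $QR=3\tau R+O(\varrho^8)$. By \eqref{alg},
\begin{align*}
\Box W+3&=\frac89\Big[B\,\Box\log Q-\frac{2\nabla B\cdot\nabla F}Q-R\Big]\\
&=-\frac83\,\frac{B+\tau R}Q+O\Big(\frac{\varrho^8}Q\Big)
=-\frac23\frac{|\nabla A|^2}Q+O\Big(\frac{\varrho^8}Q\Big).
\end{align*}
On the other hand, \eqref{gradW} and $|\nabla A|\lesssim\varrho^3$ give $|\nabla W|^2=|\nabla A|^2+O(\varrho^8L)$. Where $W\ge Q/2$, we have $1/W=(1+O(\varrho^2L))/Q$. Therefore
\[
N[W]=\frac23\frac{|\nabla A|^2}Q+O\Big(\frac{\varrho^8L}Q\Big).
\]
Adding the last two displays completes the proof.
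\end{proof}

\subsection{The profile on the disc}
Let $U=\chi_{1/4}Q^{1/3}+1-\chi_{1/4}$. Since $\Psi_\theta=(Q/\tau)^{1/3}$, definition \eqref{P} reads
\begin{equation}\label{PU}
\cP=\tau^{-\frac13}U+\cC\,\chi_K(z).
\end{equation}
We have $U^3=Q$ for $|x|\le\frac14$, and $U^3\asymp Q$ everywhere. Also, $F\le(1+\theta)/64<1$ for $|x|\le\frac12$. By Lemma \ref{lem:W}, we can therefore fix $r\in(0,\frac18]$ so small that, for $0<\tau\le r^2$,
\begin{equation}\label{r}
U\le1\ \text{ on }\overline\cB,\qquad\text{and}\qquad Q\le\tfrac12,\quad|W-Q|\le\tfrac\epsilon2Q\ \text{ for }|x|\le2r.
\end{equation}
Define
\[
\zeta=\chi_r(x),\qquad\Vb=U^3+\zeta\,(W-Q),\qquad E=\Box\Vb+3+N[\Vb].
\]

\begin{lemma}\label{lem:Vb}
For $|x|\le1$ and $0<\tau\le r^2$,
\[
\Big|\frac{\Vb}{U^3}-1\Big|\le\min\Big\{\frac\epsilon2,\,C\varrho^{\frac53}\Big\},\qquad
|\nabla\Vb|\lesssim Q^{\frac23},\qquad|E|\lesssim\frac{\varrho^8L}Q.
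\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{r}, Lemma \ref{lem:W} and \eqref{Qb}, because $U^3=Q$ on the support of $\zeta$. For $|x|\le r$ we have $\Vb=W$, so the other two bounds are in Lemma \ref{lem:W}. On the compact set $\{r\le|x|\le1,\ 0\le\tau\le r^2\}$ they hold because $\Vb$ is smooth and positive there, and $\varrho\asymp Q\asymp1$.
\end{proof}

\subsection{The profile in self-similar variables}
The next lemma is not needed for the construction. It only serves to express the result in terms of $\cC$. Write $Y=(1+|y|^2)^{1/2}=\varrho/\sqrt\tau$.

\begin{lemma}\label{lem:C}
If $|z|\le1$ and $\tau\le r^4$, then $(W/\tau)^{1/3}=\Psi_\theta+\cC+O(s\tau^3Y^{10})$.
\end{lemma}

\begin{proof}
In this region $|x|\le r$, $\tau Y^4\lesssim1$ and $s\tau Y^2\lesssim1$. Put $q=F/\tau$, $d=(W-Q)/\tau$ and $f(\xi)=(3+\xi)^{1/3}$. Then $\Psi_\theta=f(q)$ and $(W/\tau)^{1/3}=f(q+d)$, and $q+d\ge-\frac32$ by \eqref{r}. Since $\log(Q/3)=-s+O(\tau Y^4)$, formula \eqref{W} gives
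\begin{equation}\label{d}
d=\tau\big(H_{22}-y_1^2y_2^2\big)+\theta\tau^2J+\frac89\tau^2\big[(1-s)(H_{24}+H_{42})+D(y,1)\big]+O(\tau^3Y^{10}).
\end{equation}
In particular,
\[
q=\tau y_1^2y_2^2+O(\tau^2Y^6),\quad q+d=\tau H_{22}+O(s\tau^2Y^6),\quad q+|d|\lesssim\tau Y^4,\quad|d|\lesssim s\tau Y^2.
\]
For $\xi\ge-\frac32$ we have $f'(\xi)=\frac\hbar9-\frac{2\hbar}{81}\xi+O(\xi^2)$. Integrating from $q$ to $q+d$ yields
\begin{equation}\label{fd}
f(q+d)-f(q)=\frac\hbar9\,d-\frac\hbar{81}\tau^2\big(H_{22}^2-y_1^4y_2^4\big)+O(s\tau^3Y^{10}).
\end{equation}
By \eqref{herm},
\[
H_{22}^2=H_{44}+8(H_{24}+H_{42})+64H_{22}+8(H_{40}+H_{04})+64(H_{20}+H_{02})+64,
\]
and hence $8\big[(1-s)(H_{24}+H_{42})+D(y,1)\big]-H_{22}^2+y_1^4y_2^4=M$. Inserting \eqref{d} into \eqref{fd} now gives $f(q+d)-f(q)=\cC+O(s\tau^3Y^{10})$.
\end{proof}

\section{Fixed Point Formulation and Proof of the Main Theorem}\label{sec:fix}

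Fix the exponents
\[
\nu=\frac1{30},\qquad k=8-12\nu=\frac{38}5,\qquad m=k+2\nu=\frac{23}3,
\]
and note that $7<k<m<8$. For $0<T\le r^4$, let $X$ be the Banach space of continuous functions $g$ on $\overline\cB\times(0,T]$ with
\[
\|g\|=\sup\frac{|g(x,\tau)|}{\varrho^k\tau^{\nu-1}}<\infty.
\]
For $g\in X$, consider the Duhamel integral
\begin{equation}\label{duh}
\cG g(x,\tau)=\int_\tau^Tv_\sigma(x,\tau)\,d\sigma,\qquad
v_\sigma(x,\tau)=\int_\cB G(x,x',\sigma-\tau)\,g(x',\sigma)\,dx'.
\end{equation}
It solves $\Box\cG g=g$ in the sense of distributions, and it vanishes on $\partial\cB$ and at $\tau=T$. By (H1), $\cG g$ and $\nabla\cG g$ are continuous on $\overline\cB\times(0,T]$. Since $|v_\sigma|\lesssim\|g\|\sigma^{\nu-1}$, which is integrable at $\sigma=0$, the function $\cG g$ extends continuously to $\overline\cB\times[0,T]$.

The following estimate is proved in Section \ref{sec:lin}.

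\begin{proposition}[Linear estimate]\label{prop:lin}
There is a linear map $g\mapsto p[g]$ from $X$ to the caloric polynomials with monomials of weight at most $7$, such that the coefficients of $p[g]$ are $O(\|g\|)$ and the function $\cS g=\cG g-\zeta\,p[g]$ satisfies
\begin{equation}\label{lin}
|\cS g|\lesssim\|g\|\,\varrho^m,\qquad|\nabla\cS g|\lesssim\|g\|\,\varrho^k\tau^{\nu-\frac12}
\qquad\text{on }\overline\cB\times(0,T].
\end{equation}
\end{proposition}

\subsection{Existence of the solution}

\begin{proposition}\label{prop:fix}
For every sufficiently small $T$ there is $g\in X$ such that $V=\Vb+\cS g$ solves \eqref{eqV} in the sense of distributions and
\begin{equation}\label{key}
|V-\Vb|\lesssim\varrho^m,\qquad\Big|\frac V{U^3}-1\Big|\le\min\big\{\epsilon,\,C\varrho^{\frac53}\big\}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\varrho^m\lesssim\varrho^{5/3}U^3$ by \eqref{Qb}. By \eqref{lin} and Lemma \ref{lem:Vb}, there is therefore $\eta\in(0,1]$, independent of $T$, such that $V=\Vb+\cS g$ satisfies \eqref{key} whenever $\|g\|\le\eta$. For such $g$ we have $V\gtrsim Q$, and so
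\begin{equation}\label{loggrad}
\frac{|\nabla V|}V\lesssim Q^{-\frac13}+\frac{\varrho^k}Q\,\tau^{\nu-\frac12}\lesssim\tau^{\nu-\frac12}.
\end{equation}
Equation \eqref{eqV} is equivalent to
\[
g=\Phi(g):=-E+\Box\big(\zeta\,p[g]\big)-\big(N[\Vb+\cS g]-N[\Vb]\big).
\]
We estimate the three terms in turn.

\smallskip\noindent
\textit{The error.} Since $\varrho^{8-k}=\varrho^{12\nu}\lesssim Q^{2\nu}$ and $L\lesssim Q^{-\nu/2}$, Lemma \ref{lem:Vb} gives
\[
|E|\lesssim\varrho^kQ^{\frac32\nu-1}\le\varrho^k\tau^{\frac32\nu-1}.
\]
Hence $\|E\|\lesssim T^{\nu/2}$.

\smallskip\noindent
\textit{The cutoff term.} As $p=p[g]$ is caloric, $\Box(\zeta p)=-2\nabla\zeta\cdot\nabla p-p\,\Delta\zeta$. This function is linear in $g$, is $O(\|g\|)$, and vanishes for $|x|\le r$. Hence $\|\Box(\zeta p[g])\|\lesssim T^{1-\nu}\|g\|$.

\smallskip\noindent
\textit{The nonlinear term.} Let $\|g_1\|,\|g_2\|\le\eta$ and $\psi=\cS(g_1-g_2)$. Every $V$ on the segment from $\Vb+\cS g_2$ to $\Vb+\cS g_1$ satisfies \eqref{loggrad}. By \eqref{lin} and $\varrho^m\lesssim\varrho^k$, the derivative of $N$ along this segment obeys
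\[
\Big|\frac43\frac{\nabla V}V\cdot\nabla\psi-\frac23\frac{|\nabla V|^2}{V^2}\psi\Big|\lesssim\varrho^k\tau^{2\nu-1}\|g_1-g_2\|.
\]
Hence $\|N[\Vb+\cS g_1]-N[\Vb+\cS g_2]\|\lesssim T^\nu\|g_1-g_2\|$.

\smallskip
Altogether, $\|\Phi(0)\|\le CT^{\nu/2}$, and $\Phi$ has Lipschitz constant at most $CT^\nu$ on the ball $\{\|g\|\le\eta\}$. For small $T$, it is a contraction of this ball into itself, and so it has a fixed point.
\end{proof}

\subsection{Proof of Theorems \ref{thm:short} and \ref{thm:main}}
Take $T$ so small that Proposition \ref{prop:fix} applies and $T^{-5/49}\ge2K$. Put $u(x,t)=V(x,T-t)^{1/3}$. Since $|a^{1/3}-1|\le|a-1|$ for $a>0$, \eqref{key} gives
\begin{equation}\label{uU}
\Big|\frac uU-1\Big|\le\min\big\{\epsilon,\,C\varrho^{\frac53}\big\}\qquad\text{on }\overline\cB\times[0,T).
\end{equation}

\smallskip\noindent
\textit{The equation and the data.} The functions $V>0$ and $\nabla V$ are continuous for $0\le t<T$. Applying the two parts of (H3) in turn to \eqref{eqV} shows that $V\in C^{2,1}$ in the interior. Thus $u_t=\Delta u-u^{-2}$ classically. On $\partial\cB$ we have $V=\Vb=1$. At $t=0$,
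\[
u_0^3=\Vb(\cdot,T)-\zeta\,p[g](\cdot,T),
\]
which is smooth and positive on $\overline\cB$. For $|x|\ge2r$ we have $u_0=U\le1$ by \eqref{r}. For $|x|\le2r$ we have $u_0^3\le\frac32Q\le\frac34$ by \eqref{key} and \eqref{r}. So $u$ solves \eqref{mems}.

\smallskip\noindent
\textit{Quenching.} By \eqref{uU}, $u\asymp Q^{1/3}\gtrsim\varrho^2$ and $u(0,t)\sim(3\tau)^{1/3}$. Hence $u$ quenches at time $T$, and only at the origin. In particular, the minimum points of $u(\cdot,t)$ tend to $0$. At these points \eqref{uU} gives $u\ge(1-o(1))Q^{1/3}\ge(1-o(1))(3\tau)^{1/3}$. Thus $\min u(\cdot,t)\sim(3\tau)^{1/3}$.

\smallskip\noindent
\textit{The region $|z|\le1$.} Here $|x|\le T^{1/4}\le r$, so $\Vb=W$ and $\cP=\Psi_\theta+\cC$. Both $V/\tau$ and $W/\tau$ are at least $\frac32$. Therefore $|w-(W/\tau)^{1/3}|\lesssim|V-W|/\tau\lesssim\varrho^m/\tau$, and Lemma \ref{lem:C} yields
\[
|w-\cP|\lesssim\tau^{\frac{17}6}Y^{\frac{23}3}+s\tau^3Y^{10}.
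\]
This proves \eqref{inner}. Since $Y\lesssim\tau^{-1/4}$ and $s\tau^{11/4}\lesssim\tau^{8/3}$, the right side is $O(\tau^{8/3}Y^9)$, which proves \eqref{int1}.

\smallskip\noindent
\textit{The region $|z|\ge1$.} Here $\varrho\lesssim|x|=\tau^{1/4}|z|$ and $U^3/\tau\lesssim Q/\tau\lesssim|z|^4$. By \eqref{uU},
\[
|w-\tau^{-\frac13}U|\lesssim|z|^{\frac43}\big(\tau^{\frac14}|z|\big)^{\frac53}=\tau^{\frac5{12}}|z|^3.
\]
For $|z|\le2K$, \eqref{C} gives $|\cC|\lesssim\tau Y^2+s\tau^2Y^6\lesssim s\tau^{1/2}\lesssim\tau^{5/12}$. With \eqref{PU}, this proves \eqref{int2}. If $|y|\ge e^{69s/196}$, then $|z|\ge\tau^{-5/49}\ge2K$. In that case $\cP=\tau^{-1/3}U$, and \eqref{outer} follows from \eqref{uU}.

\smallskip\noindent
\textit{The final profile.} The function $\Vb$ extends continuously to $\overline\cB\times[0,T]$. This is clear from its formula when $x\ne0$, and follows from $0<\Vb\lesssim Q$ at $(x,\tau)=(0,0)$. The function $\cS g$ also extends continuously, as noted after \eqref{duh}. Hence $u(\cdot,t)$ converges uniformly to a continuous function $u^*$. Letting $t\to T$ in \eqref{uU}, with $0<|x|\le\frac14$ fixed, gives \eqref{final}.

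\smallskip
Both theorems are thus reduced to Proposition \ref{prop:lin}. \qed

\section{Control of the Duhamel Integral}\label{sec:lin}

We prove Proposition \ref{prop:lin} by subtracting from each caloric function $v_\sigma$ in \eqref{duh} its Taylor polynomial at the quenching point. The construction is linear in $g$, so we may assume $\|g\|\le1$ in the estimates.

\subsection{Definition of the polynomial}
We have $(|x'|^2+\sigma)^{k/2}\lesssim(|x|^2+\sigma)^{k/2}+|x-x'|^k$. So (H1) gives, for $0\le\tau<\sigma\le T$,
\begin{equation}\label{vs}
|v_\sigma|+(\sigma-\tau)^{\frac12}|\nabla v_\sigma|\lesssim\sigma^{\nu-1}\big(|x|^2+\sigma\big)^{\frac k2}.
\end{equation}
In particular, the rescaled function $\sigma^{1-m/2}v_\sigma(\sqrt\sigma\,x,\sigma\tau)$ is caloric and $O(1)$ in $\{|x|<1,\ 0\le\tau<1\}$. Define
\[
p_\sigma(x,\tau)=\sum_{|\beta|+2l\le7}c_{\beta l}(\sigma)\,x^\beta\tau^l,\qquad
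c_{\beta l}(\sigma)=\frac{\partial_x^\beta\partial_\tau^lv_\sigma(0,0)}{\beta!\,l!}.
\]
The operator $\Box$ lowers weights by exactly $2$. Thus $\Box p_\sigma$ consists of the terms of weight at most $5$ in the Taylor series of $\Box v_\sigma=0$, and $p_\sigma$ is caloric. Applying (H2) and Taylor's formula to the rescaled function, we obtain
\begin{gather}
|c_{\beta l}(\sigma)|\lesssim\sigma^{\nu-1}\sigma^{\frac12(k-|\beta|-2l)},\label{coef}\\
|v_\sigma-p_\sigma|+\varrho\,|\nabla(v_\sigma-p_\sigma)|\lesssim\sigma^{\frac m2-1}\Big(\frac\varrho{\sqrt\sigma}\Big)^8
\qquad\text{if }2\varrho^2\le\sigma.\label{taylor}
\end{gather}
Since $k>7$, \eqref{coef} shows that
\[
p[g]=\int_0^Tp_\sigma\,d\sigma
\]
is a caloric polynomial with coefficients $O(1)$. With this choice,
\begin{equation}\label{S}
\nabla^j\cS g=\int_\tau^T\nabla^jv_\sigma\,d\sigma-\int_0^T\nabla^j(\zeta p_\sigma)\,d\sigma,\qquad j=0,1.
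\end{equation}

\subsection{Proof of the estimate \eqref{lin}}
Fix $(x,\tau)\in\overline\cB\times(0,T]$, and split the integrals in \eqref{S} at $\sigma=2\varrho^2$.

\smallskip\noindent
\textit{The range $2\varrho^2\le\sigma\le T$.} If this range is not empty, then $|x|<r$, so $\zeta=1$ near $x$. Also $\sigma>\tau$, so both integrands are present. By \eqref{taylor} and $m<8$, the contribution to $|\cS g|+\varrho|\nabla\cS g|$ is at most
\[
C\varrho^8\int_{2\varrho^2}^\infty\sigma^{\frac m2-5}\,d\sigma\lesssim\varrho^m.
\]

\smallskip\noindent
\textit{The range $\sigma\le\min\{2\varrho^2,T\}$.} By \eqref{coef} and $k>7$,
\[
|\zeta p_\sigma|+\varrho\,|\nabla(\zeta p_\sigma)|\lesssim\sigma^{\nu-1}\sum_{i=0}^7\sigma^{\frac{k-i}2}\varrho^i\lesssim\sigma^{\nu-1}\varrho^k.
\]
By \eqref{vs}, the same bound holds for $|v_\sigma|$ when $\sigma>\tau$. These terms contribute at most
\[
C\varrho^k\int_0^{2\varrho^2}\sigma^{\nu-1}\,d\sigma\lesssim\varrho^m
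\]
to $|\cS g|+\varrho|\nabla\cS g|$. The only remaining term is $\nabla v_\sigma$. By \eqref{vs} and $\nu<\frac12$, its contribution to $|\nabla\cS g|$ is at most
\[
C\varrho^k\int_\tau^\infty(\sigma-\tau)^{-\frac12}\sigma^{\nu-1}\,d\sigma\lesssim\varrho^k\tau^{\nu-\frac12}.
\]

\smallskip
Finally, $\varrho^{m-1}=\varrho^k\varrho^{2\nu-1}\le\varrho^k\tau^{\nu-1/2}$, so these bounds add up to \eqref{lin}. This proves Proposition \ref{prop:lin}, and with it Theorems \ref{thm:short} and \ref{thm:main}. \qed

\appendix
\section{The constants in the correction term}\label{app}

This appendix is not used in the proofs above. It shows that the values of $b$ and $\delta$ in \eqref{C} are forced. In the variables \eqref{var}, the equation in \eqref{mems} becomes
\begin{equation}\label{eqw}
\partial_sw=\Delta w-\tfrac12y\cdot\nabla w+\tfrac13w-w^{-2}.
\end{equation}

\begin{lemma}
Let $\widetilde\cC$ be given by the formula in \eqref{C} with arbitrary real $b$ and $\delta$. Suppose that a solution $\widetilde w$ of \eqref{eqw} satisfies $\widetilde w=\Psi_\theta+\widetilde\cC+o(e^{-2s})$ as $s\to\infty$, uniformly for $|y|\le1$. Then $b=\hbar/81$ and $\delta=\theta$.
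\end{lemma}

\begin{proof}
Let $w$ be the solution from Theorem \ref{thm:main}, and put $v=e^{2s}(\widetilde w-w)$. For $|y|\le1$,
\[
v=Z+o(1),\qquad Z=\Big(b-\frac\hbar{81}\Big)M+\frac\hbar9(\delta-\theta)J.
\]
Let $\Lambda=\Delta-\frac12y\cdot\nabla+3$. Both $w$ and $\widetilde w$ equal $\hbar+O(e^{-s})$, so subtracting their equations gives
\[
(\partial_s-\Lambda)v=O(e^{-s}|v|)=o(1).
\]
Since $\Lambda(H_{24}+H_{42})=0$, the polynomial $\Pi=(\partial_s-\Lambda)Z$ does not depend on $s$. Test the last display against $\varphi(y,s-n)$, where $\varphi\in C_c^\infty(\{|y|<1\}\times\mathbb R)$, and let $n\to\infty$. This gives $\Pi=0$.

The operator $\Lambda$ maps polynomials of degree at most $6$ to polynomials of degree at most $5$. So the part of $\Pi$ of degree $6$ comes from $\partial_sZ$ alone, and equals $-8(b-\frac\hbar{81})(y_1^2y_2^4+y_1^4y_2^2)$. Hence $b=\hbar/81$. Finally, $\Lambda J=-30(y_1^4+y_2^4)\ne0$, and so $\delta=\theta$.
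\end{proof}

\end{document}
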